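\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Neighborhoods of elliptic curves: a short proof]{Neighborhoods of elliptic curves with torsion normal bundle: a short proof of the analytic classification}
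\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loray, Touzet and Voronin classified the two dimensional neighborhoods of an elliptic curve that are formally equivalent to Serre's example, by matching them with neighborhoods of a cycle of four rational curves. We give a short proof. Its hard step, sectorial normalization, is obtained from one linear $\bar\partial$-equation and a splitting of Laurent series. The same argument covers every formal class with torsion normal bundle and finite Ueda type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Fix $\tau$ with $\im\tau>0$ and put $C=\C/(\Z+\tau\Z)$. A \emph{neighborhood} $(U,C)$ is a germ of smooth complex surface along an embedded copy of $C$. The problem is to describe the analytic classes of neighborhoods inside a given formal class. Unless we say otherwise, isomorphisms, formal or analytic, are required to induce a translation on $C$.

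\subsection{Earlier work}
By Grauert \cite{Grauert}, a neighborhood with $C\cdot C<0$ is determined by its formal class. Arnold \cite{Arnold} showed that this can fail when $C\cdot C=0$: if the normal bundle $N_C$ is not torsion, small divisors appear. If $N_C$ is torsion, either $C$ supports a fiber of a fibration, or there is an obstruction at some finite order $k$, the Ueda type \cite{Ueda}. In the second case, the formal classification is due to Loray, Thom and Touzet \cite{LTT}.

The analytic classification was found by Loray, Touzet and Voronin \cite{LTV}. They prove it in full for the formal class of Serre's example, and outline the changes needed for the other classes. We know of no other proof; the recent account \cite{ELO} relies on that of \cite{LTV}. The statements below are those of \cite{LTV}. Our contribution is a simpler proof, which treats all formal classes at once.

\subsection{Formal models}
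Let $k\ge1$, $\nu\in\C$, and let $P$ be a polynomial of degree $<k$. On the germ $(\C_x\times\C_y,\{y=0\})$, put $\xi=1/y$ and consider the multivalued map $w=(w_1,w_2)$ given by
\begin{equation}\label{eq:w}
w_1=\frac{\xi^k}{k}+\nu\log\xi,\qquad w_2=x+\tau w_1+\tau\int P(\xi)\frac{d\xi}{\xi}.
\end{equation}
The commuting vector fields dual to $dw_1,dw_2$ are holomorphic and tangent to $\{y=0\}$:
\begin{equation}\label{eq:fields}
\partial_1=-\frac{y^{k+1}}{1+\nu y^k}\,\partial_y-\tau\Big(1+\frac{y^kP(1/y)}{1+\nu y^k}\Big)\partial_x,\qquad \partial_2=\partial_x .
\end{equation}
The quotient by their time-one maps is a neighborhood $U_0=U_{k,\nu,P}$ of $C$. By \cite{LTT}, every neighborhood with trivial normal bundle and finite Ueda type is formally equivalent to one of these models.

The flows of $\partial_1,\partial_2$ define an action of $T=\C^2/\Z^2$ on the germ $(U_0,C)$, which we write $p\mapsto p+c$. It adds $c$ to $w$ and translates $C$ by $c_2-\tau c_1$. The \emph{rotations} $(x,y)\mapsto(x,by)$, where $b^k=1$ and $P(b\xi)=P(\xi)$, preserve $dw$, so they also act on $U_0$. Let $A$ be the abelian group generated by $T$ and the rotations.

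\subsection{Serre's isomorphism}\label{ss:serre}
Let $D\subset\PP^1_X\times\PP^1_Y$ be the union of the lines
$$L_1=\{Y=0\},\quad L_2=\{X=\infty\},\quad L_3=\{Y=\infty\},\quad L_4=\{X=0\},$$
let $V_i$ be the germ of $\PP^1\times\PP^1$ along $L_i$, and put
$$\Pi=(X,Y)=(e^{2i\pi w_1},e^{2i\pi w_2}).$$
Serre's example is $U_{1,0,0}$. There $w=(\xi,x+\tau\xi)$, and $\Pi$ identifies $U_0\setminus C$ with $V_0\setminus D$, where $V_0$ is the germ of $\PP^1\times\PP^1$ along $D$.

For a general model, $\Pi$ runs $k$ times along the square as $y$ turns once around $0$, and comes back composed with
$$\delta(X,Y)=\big(e^{4\pi^2\nu}X,\ e^{4\pi^2\tau(\nu+P(0))}Y\big)$$
(see Section \ref{ss:circle}). Accordingly, we repeat the list $V_1,\dots,V_4$ to get $4k$ charts $(V_i,L_i)$, $i\in\Z/4k$. We glue $V_{i+1}$ to $V_i$ at the corner $p_{i,i+1}=L_i\cap L_{i+1}$, by $\delta$ if $i=4k$ and by the identity otherwise. The result is a neighborhood, still denoted $(V_0,D)$, of a cycle of $4k$ lines. Each $g\in A$ changes $w$ by a constant, so it acts on $V_0$ by diagonal linear maps between charts. We write $g(L_i)=L_{g(i)}$.

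\subsection{Analytic classification: main result}
For the line $L_i=\{X=0\}$ and the corner $p_{i,i+1}=\{X=Y=0\}$, consider the groups of holomorphic germs
$$G_i=\{(Xu(X),Yv(X))\},\qquad G_{i,i+1}=\{(Xu(X,Y),Yv(X,Y))\},$$
where $u(0)=v(0)=1$. For the other lines and corners, exchange or invert $X$ and $Y$. These groups are normalized by diagonal linear maps, so they are well defined on $V_0$. A \emph{cocycle} is a family $\varphi=(\varphi_{i,i+1})$ with $\varphi_{i,i+1}\in G_{i,i+1}$. Regluing $V_{i+1}$ to $V_i$ through $\varphi_{i,i+1}$ produces a new neighborhood $(V_\varphi,D)$.

Take first $U_0=U_{1,0,0}$. Let $\mathcal U_{1,0,0}$ be the set of analytic classes of neighborhoods formally equivalent to $U_0$. Let $\mathcal V_{1,1}$ be the set of the germs $(V_\varphi,D)$, up to isomorphisms preserving each line. The main result of \cite[\S1.4 and \S6]{LTV} is the following.

\begin{THM}\label{THM:A}
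There is a natural bijection between $\mathcal U_{1,0,0}$ and $\mathcal V_{1,1}$. If $(U,C)$ corresponds to $(V_\varphi,D)$, then the deleted germs $U\setminus C$ and $V_\varphi\setminus D$ are biholomorphic.
\end{THM}

We deduce it from the general statement of \cite[\S10]{LTV}. Call two cocycles $\varphi,\varphi'$ \emph{equivalent} if there are $g\in A$ and $\varphi_i\in G_i$ such that
\begin{equation}\label{eq:equiv}
\varphi'_{g(i),g(i)+1}=g\circ\varphi_i\circ\varphi_{i,i+1}\circ\varphi_{i+1}^{-1}\circ g^{-1}\qquad\text{for all } i.
\end{equation}

\begin{THM}\label{THM:B}
For every $(k,\nu,P)$, the analytic classes of neighborhoods formally equivalent to $U_{k,\nu,P}$ are in natural bijection with the equivalence classes of cocycles. The same holds for isomorphisms inducing the identity on $C$, if $g$ in \eqref{eq:equiv} is required to fix $C$ pointwise.
\end{THM}

In Serre's example, the last condition means that $g=(e^{2i\pi c}X,e^{2i\pi\tau c}Y)$ with $c\in\C$. Section \ref{s:torsion} extends Theorem \ref{THM:B} to torsion normal bundles.

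\subsection{About the proof}
The difficulty is to realize a formal isomorphism $U\to U_0$ holomorphically on each of the sectors $\Pi^{-1}(V_i)$. In \cite[\S2 and \S9]{LTV}, $U$ is first presented as an orbit space by Siu's theorem. The linearized conjugacy equation becomes a family of difference equations on strips, solved by series of Cauchy integrals. Delicate estimates on these series then give a solution of the nonlinear equation, its uniqueness, and its asymptotic expansion. The strips have to be adapted to the formal class.

We use no dynamics. We regard $U$ as $U_0$ with a perturbed complex structure, and look for holomorphic functions $w+h$ with $h$ small. This is the linear equation $\bar\partial h=-\bar\partial w$. In the variable $s=\im w\in\R^2$ sectors become cones, and plurisubharmonicity becomes convexity. A cone of angle $<\pi$ carries a concave function $\rho$ of linear growth, so all powers of $\rho$ are allowed as weights in H\"ormander's estimate. One application of it thus gives both the normalization and its asymptotic expansion. The sectors we need are half-planes, and we reach them by joining two cones through a splitting of Laurent series. Neither step depends on $\tau$, $k$, $\nu$, $P$ or the direction.

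We quote four textbook results: Borel's lemma, the Newlander--Nirenberg theorem, H\"ormander's theorem, and interior elliptic estimates. No result of \cite{LTV} is assumed. We do keep from \cite{LTV} the scheme of classification by cocycles, the description of sectorial symmetries by Laurent series, and the realization of cocycles by cut-off functions; the last goes back to Malgrange \cite{Malgrange} and Martinet--Ramis \cite{MR}. Producing holomorphic coordinates by $L^2$ estimates is the method of \cite[\S5.7]{HormanderBook}. Correcting a smooth realization of a formal series by a $\bar\partial$-equation on a sector is familiar in one variable, see for instance \cite{Thilliez}. For another use of $L^2$ theory in the study of neighborhoods, see \cite{GS}. The splitting in Lemma \ref{lem:split} is modeled on the factorizations of Birkhoff \cite{Birkhoff} and Cartan \cite{Cartan}.

\section{Preliminary remarks}

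\begin{lemma}\label{lem:formal}
Every formal automorphism of $(U_0,C)$ belongs to $A$.
\end{lemma}

\begin{proof}
The deck group is generated by $(x+1,y)$ and by a map $(x+\tau+O(y),\,y+y^{k+1}+\cdots)$ whose second component depends only on $y$.

We claim that an invariant formal Laurent series $f=\sum_{n\ge n_0}f_n(x)y^n$ with entire coefficients is constant. All $f_n$ are $1$-periodic. The first nonzero one is also $\tau$-periodic, hence constant. This applies to $\partial_xf$, which is invariant too. A nonzero constant is not the derivative of a periodic function, so $\partial_xf=0$. If now $f_ny^n$ were the first nonconstant term of $f$, invariance at order $y^{n+k}$ would give $nf_n=0$. This proves the claim.

Lift the automorphism to $g=(x+\mathrm{const}+O(y),\,b(x)y+O(y^2))$. It commutes with the deck group, since it does so on $\{y=0\}$. Hence $b$ is doubly periodic, so constant. Write $y\circ g=by(1+\epsilon)$ with $\epsilon=O(y)$. Deck transformations add constants to $w$. The Laurent series $w\circ g-w$ is therefore invariant, and constant by the claim. The pole of order $k$ in its first component must cancel, so $b^k=1$ and
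$$w_1\circ g-w_1=-\nu\log b-y^{-k}\epsilon\,(1+O(y)).$$
After composing $g$ with an element of $T$, this constant equals $-\nu\log b$, and then $\epsilon=0$. The second component now says that $x\circ g-x$ is a primitive of $\tau(P(\xi)-P(\xi/b))\,d\xi/\xi$, hence a polynomial in $\xi$. It has no pole along $y=0$, so it is constant. Thus $P(\xi/b)=P(\xi)$ and $g\in A$.
\end{proof}

A smooth function or tensor on $(U_0,C)$ is \emph{flat} if it vanishes to infinite order along $C$. Let $\cD$ be the group of germs of smooth diffeomorphisms of $(U_0,C)$ that agree with the identity to infinite order along $C$. Denote by $J_0$ the complex structure of $U_0$. An almost complex structure $J$ on this germ is \emph{admissible} if $J-J_0$ is flat and the Nijenhuis tensor of $J$ vanishes. By the Newlander--Nirenberg theorem \cite{NN}, the last condition means that $J$ is a complex structure. It defines a neighborhood $(U_J,C)$.

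\begin{lemma}\label{lem:J}
\begin{enumerate}
\item Up to isomorphisms inducing the identity on $C$, the neighborhoods formally equivalent to $U_0$ are the $U_J$ with $J$ admissible.
\item The isomorphisms $U_J\to U_{J'}$ are the maps $\Phi=g\circ\psi$ with $g\in A$, $\psi\in\cD$ and $\Phi^*J'=J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Taylor series along $C$ of a smooth function $f$ has the form $\sum f_n(x)y^n$, with $f_n$ holomorphic, exactly when $\bar\partial f$ is flat. So the Taylor series of the identity map $U_0\to U_J$ is a formal isomorphism.

Conversely, take a formal isomorphism $U_0\to U$. Using $T$, we may assume that it induces the identity on $C$. By Borel's lemma, a power series in $y,\bar y$ with coefficients smooth in $x$ is locally the Taylor series of a smooth function. To glue these local realizations, embed $U$ smoothly in some $\R^N$, average them by a partition of unity, and retract onto $U$. This does not change their common Taylor series. We get a germ of diffeomorphism $U_0\to U$, which pulls the structure of $U$ back to an admissible $J$.

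For (2), the Taylor series of an isomorphism $\Phi:U_J\to U_{J'}$ is a formal automorphism of $U_0$. By Lemma \ref{lem:formal} it is some $g\in A$, and $g^{-1}\circ\Phi\in\cD$. The converse is clear.
\end{proof}

\section{Sectors and their symmetries}

\subsection{The circle of directions}\label{ss:circle}
The subgroup $\R^2/\Z^2$ of $T$ acts simply transitively on $C$. Moving the transversal $\{(x,y)=(0,t)\}$ by this group gives smooth coordinates $(r,t)\in\R^2/\Z^2\times(\C,0)$ on $(U_0,C)$, in which $w=r+w(0,t)$. Thus a branch of
$$s=\im w\in\R^2$$
depends only on $t$. With $\zeta=1/(kt^k)$, formula \eqref{eq:w} gives
\begin{equation}\label{eq:s}
s=\Lambda(\zeta)+o(|\zeta|),\qquad \Lambda(\zeta)=(\im\zeta,\im\tau\zeta).
\end{equation}
Here $\Lambda:\C\to\R^2$ is a real linear isomorphism, and the differential of the remainder tends to $0$ as $\zeta\to\infty$. In Serre's example the remainder is zero.

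We parametrize the circle $\bS$ of directions of $t$ by the polar angle of $\Lambda(\zeta)$, so that $\bS=\R/2k\pi\Z$. The group $T$ acts trivially on $\bS$, and rotations shift it by multiples of $2\pi$. A \emph{sector} over a compact arc $K\subset\bS$ is the set where $t$ has direction in $K$ and $0<|t|<\varepsilon$. Let $I$ be an open arc or $\bS$ itself. A \emph{germ along $I$} is an object defined on an open set that contains a sector over every compact arc of $I$, up to shrinking that set. Germs along finitely many arcs glue if they agree on the overlaps.

Suppose that $I$ has length $<2\pi$. By \eqref{eq:s} and the inverse function theorem, a branch of $w$ identifies germs along $I$ on $U_0\setminus C$ with germs along $I$ on $T$, where sectors are now the sets
$$\{w\in T\ ;\ \arg s\in K,\ |s|>R\}.$$
We always work in such a chart. Two branches differ by a translation. Going once around $\bS$ subtracts $2i\pi$ from $\log\xi$, which composes $\Pi$ with $\delta$.

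A smooth germ along $I$ is \emph{flat} if it is $O(|s|^{-n})$ for every $n$, together with all its derivatives in $w,\bar w$, on a sector over each compact arc of $I$. For tensors, this refers to the coefficients in the coordinates $w,\bar w$. Put
$$\cD(I)=\{\id+h\ ;\ h\text{ flat along }I\text{, with values in }\C^2\}.$$
This is a group. Stability under composition follows from the chain rule. The inverse $\id+h'$ is given by the contracting equation $h'=-h\circ(\id+h')$, and $h'$ is flat by implicit differentiation. Let $\cG(I)\subset\cD(I)$ be the subgroup of holomorphic elements.

For $I=\bS$ we recover the earlier notion of flatness. Indeed $|s|\asymp|y|^{-k}$, and by \eqref{eq:fields} the frames $(\partial_1,\partial_2)$ and $(\partial_x,\partial_y)$ differ by a matrix that is meromorphic in $y$, as is its inverse. Likewise
$$\cD(\bS)=\cD.$$
For if $h$ is flat, then $p\mapsto p+h(p)$ lies in $\cD$, because $T$ acts holomorphically across $C$. Conversely, $\psi\in\cD$ reads $(x+\alpha,y(1+\beta))$ with $\alpha,\beta$ flat, and $h=w\circ\psi-w$ is flat by \eqref{eq:w}.

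\subsection{Sectorial symmetries}
For $m\in\Z^2$, put $e_m=e^{2i\pi m\cdot w}=X^{m_1}Y^{m_2}$, so that $|e_m|=e^{-2\pi m\cdot s}$. For an open arc $I$ of length $\le\pi$, consider the semigroup
$$I^\vee=\{m\in\Z^2\ ;\ m\cdot s>0\text{ whenever }\arg s\in I\}.$$
Given a compact arc $K\subset I$, there is $c>0$ such that the ball of radius $c|s|$ about $s$ lies in the cone over $I$ whenever $\arg s\in K$. Hence
\begin{equation}\label{eq:cone}
m\cdot s\ge c\,|m|\,|s|\qquad(m\in I^\vee,\ \arg s\in K).
\end{equation}

\begin{lemma}\label{lem:laurent}
The flat holomorphic germs along $I$ are the series $\sum_{m\in I^\vee}h_me_m$ such that $|h_m|\le e^{M|m|}$ for some $M$.
\end{lemma}

\begin{proof}
A holomorphic germ $h$ is defined on a connected union of open sectors, which is a Reinhardt domain in $(X,Y)$. So it has a Laurent expansion $\sum h_me_m$, with
$$|h_m|\le e^{2\pi m\cdot s}\max_{\im w=s}|h|.$$
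Assume $h$ flat. If $m\notin I^\vee$, let $s\to\infty$ along a ray of $I$ on which $m\cdot s\le0$: we get $h_m=0$. Fixing $s$ gives the exponential bound. Conversely, by \eqref{eq:cone}, such a series and its derivatives converge on a sector over $K$ and decay exponentially there.
\end{proof}

We cover $\bS$ by the arcs
$$I_i=\big]\tfrac{(i-1)\pi}{2},\tfrac{(i+1)\pi}{2}\big[,\qquad i\in\Z/4k.$$
Only consecutive ones meet, and we put $I_{i,i+1}=I_i\cap I_{i+1}$. We continue a branch of $\Pi$ from $I_1$ to $I_{4k}$, and regard its restriction to $I_i$ as a map to the chart $V_i$ of $V_0$.

\begin{cor}\label{cor:sym}
The map $\Pi$ identifies $\cG(I_i)$ with $G_i$, and $\cG(I_{i,i+1})$ with $G_{i,i+1}$.
\end{cor}

\begin{proof}
In the coordinates $X,Y$, the map $\id+h$ reads $(Xe^{2i\pi h_1},Ye^{2i\pi h_2})$. For the half-plane $s_1>0$, Lemma \ref{lem:laurent} says that $h_1,h_2$ range over the maximal ideal of $\C\{X\}$. For the quadrant $s_1,s_2>0$, they range over that of $\C\{X,Y\}$. The other cases follow by exchanging or inverting $X$ and $Y$.
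\end{proof}

\section{Analytic classification}\label{s:class}

The central statement is the following one, which we prove in Section \ref{s:norm}.

\begin{lemma}[Sectorial normalization]\label{lem:norm}
Let $J$ be admissible and let $I$ be an open arc of length $\le\pi$. Then $J=\Psi^*J_0$ along $I$ for some $\Psi\in\cD(I)$.
\end{lemma}

Such a \emph{normalization} $\Psi$ is a sectorial biholomorphism from $U_J$ to $U_0$, asymptotic to the formal isomorphism given by the identity map. It is unique up to left composition by $\cG(I)$.

\begin{proof}[Proof of Theorem \ref{THM:B}]
Given an admissible $J$, choose a normalization $\Psi_i$ along each $I_i$. By Corollary \ref{cor:sym}, the maps
\begin{equation}\label{eq:cocycle}
\varphi_{i,i+1}=\Psi_i\circ\Psi_{i+1}^{-1}\in\cG(I_{i,i+1})
\end{equation}
form a cocycle. For $g\in A$, the maps $g\circ\Psi_i\circ g^{-1}\in\cD(I_{g(i)})$ normalize $g_*J$, and their cocycle is the conjugate of $\varphi$ by $g$. By Lemma \ref{lem:J}, both assertions of the theorem therefore reduce to one: \eqref{eq:cocycle} induces a bijection from admissible structures modulo $\cD$ to cocycles modulo the relation \eqref{eq:equiv} with $g=\id$.

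\emph{The map is well defined.} Let $\Psi_i'$ be normalizations of $J'$, with cocycle $\varphi'$, and suppose that $J=\psi^*J'$ with $\psi\in\cD$. Then $\Psi'_i\circ\psi$ normalizes $J$, so $\Psi'_i\circ\psi=\varphi_i\circ\Psi_i$ with $\varphi_i\in G_i$. Hence $\varphi'_{i,i+1}=\varphi_i\circ\varphi_{i,i+1}\circ\varphi_{i+1}^{-1}$.

\emph{It is injective.} If this last relation holds, the maps $(\Psi'_i)^{-1}\circ\varphi_i\circ\Psi_i$ agree on the overlaps. They glue to some $\psi\in\cD(\bS)=\cD$, and $\psi^*J'=J$.

\emph{It is surjective.} Write a given cocycle as $\varphi_{i,i+1}=\id+f_i$. Choose a smooth function $\chi_i$ of $\arg s$, equal to $0$ near the midpoint of $I_i$ and to $1$ near that of $I_{i+1}$. Along $I_{i,i+1}$ the germ $\chi_if_i$ is flat, and we set
$$\Psi_i=\id+\chi_if_i,\qquad \Psi_{i+1}=\varphi_{i,i+1}^{-1}\circ(\id+\chi_if_i).$$
This defines each $\Psi_i$ on both halves of $I_i$. It is the identity near the midpoint, so it extends to an element of $\cD(I_i)$. Since \eqref{eq:cocycle} holds and $\varphi_{i,i+1}$ is holomorphic, the structures $\Psi_i^*J_0$ glue to a structure $J$ with $J-J_0$ flat. Its Nijenhuis tensor vanishes off $C$, hence everywhere. So $J$ is admissible, with cocycle $\varphi$.
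\end{proof}

\section{The neighborhood $V_\varphi$}

\begin{proof}[Proof of Theorem \ref{THM:A}]
Here $U_0=U_{1,0,0}$, and $A=T$ is the group of diagonal linear maps. By Theorem \ref{THM:B}, we must show that $V_\varphi\simeq V_{\varphi'}$ exactly when $\varphi$ and $\varphi'$ are equivalent.

An isomorphism $V_\varphi\to V_{\varphi'}$ is a family of automorphisms $\theta_i$ of the germs $V_i$, preserving each component of $D$, with
\begin{equation}\label{eq:theta}
\theta_i\circ\varphi_{i,i+1}=\varphi'_{i,i+1}\circ\theta_{i+1}.
\end{equation}
As $\theta_i$ preserves the divisors of $X$ and $Y$, the ratios $X\circ\theta_i/X$ and $Y\circ\theta_i/Y$ are holomorphic units near $L_i$. They are constant on the compact lines parallel to $L_i$. So $\theta_i=g_i\circ\varphi_i$ with $g_i\in T$ and $\varphi_i\in G_i$. The linear part of \eqref{eq:theta} at $p_{i,i+1}$ gives $g_i=g_{i+1}$, and then \eqref{eq:theta} is exactly \eqref{eq:equiv}. This proves the first assertion.

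For the second, let $J$, $\Psi_i$ and $\varphi$ be as in \eqref{eq:cocycle}. Let $S_i$ be the set where $|s|>R$ and $\arg s$ is at distance $<\pi/3$ from the midpoint of $I_i$, with $R$ large. By \eqref{eq:cocycle}, the maps $\Psi_i:S_i\to V_i$ glue to a holomorphic map from $U_J\setminus C$ to $V_\varphi\setminus D$. For the same reason, the maps $\Psi_i^{-1}$ glue on the union of the sets $S_i\subset V_i$ in $V_\varphi$. This union is a deleted neighborhood of $D$. Indeed, a point of $V_i\setminus D$ close to $L_i$ but outside $S_i$ is close to a corner. There the gluing map moves $s$ by $o(1)$, so it sends the point into $S_{i\pm1}$. The two glued maps also move $s$ by $o(1)$, so they define mutually inverse germs.
\end{proof}

\section{Sectorial normalization}\label{s:norm}

\subsection{Arcs of length less than $\pi$}
We use H\"ormander's theorem \cite{Hormander} in the form given in \cite[Ch.~VIII, \S6]{Demailly}.

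\begin{thm}\label{thm:H}
Let $(\Omega,\omega)$ be a K\"ahler manifold, not necessarily complete, with a smooth plurisubharmonic exhaustion. Let $W,\gamma$ be smooth positive functions such that
$$-\ddb\log W+\Ric(\omega)\ge\gamma\,\omega .$$
If $\alpha$ is a smooth $\bar\partial$-closed $(0,1)$-form with $\int_\Omega\gamma^{-1}|\alpha|^2W\,dV<\infty$, then $\alpha=\bar\partial h$ for a smooth function $h$ with $\int_\Omega|h|^2W\,dV<\infty$.
\end{thm}

\begin{prop}\label{prop:small}
Lemma \ref{lem:norm} holds when $I$ has length $<\pi$.
\end{prop}

\begin{proof}
We work in a chart over an arc containing $\bar I$. The cone over $I$ is $\{\ell(s)>|s|\}$ for some linear form $\ell$. For $R$ large, put
$$\rho=\ell(s)-\sqrt{1+|s|^2},\qquad \Omega=\{w\in T\ ;\ \rho>R\}.$$
On $\Omega$ we have $\arg s\in I$ and $R<\rho\le\|\ell\|\,|s|$. In particular, the flatness estimates for $J-J_0$ are uniform on $\Omega$. Over a compact arc $K\subset I$ we have $\rho\asymp|s|$ at infinity, so $\Omega$ contains a sector over $K$. We endow $\Omega$ with the structure $J$, and $\partial,\bar\partial$ refer to $J$.

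\emph{The metric.} Since $\ddb f=-\frac12d(df\circ J)$, a function $f(s)$ whose derivatives have polynomial growth satisfies
$$\ddb f=\frac i4\sum_{a,b}\frac{\partial^2f}{\partial s_a\partial s_b}\,dw_a\wedge d\bar w_b+(\text{uniformly flat}).$$
For $R$ large, $\omega=\ddb|s|^2$ is thus a K\"ahler metric on $\Omega$. It differs from the Euclidean metric by a uniformly flat tensor, so $\Ric(\omega)=O(|s|^{-n})$ for all $n$. The smallest eigenvalue of the Hessian of $-\rho$ is $(1+|s|^2)^{-3/2}$, and $\rho\le\|\ell\|\,|s|$. So we can fix $R$ such that, on $\Omega$,
\begin{equation}\label{eq:curv}
-\rho^{-1}\,\ddb\rho\ge2|s|^{-5}\omega,\qquad \Ric(\omega)\ge-|s|^{-5}\omega .
\end{equation}
Every convex decreasing function of $\rho$ is then plurisubharmonic. In particular, $|s|^2+(\rho-R)^{-1}$ is a plurisubharmonic exhaustion of $\Omega$.

\emph{The weight.} The pair of $(0,1)$-forms
$$\alpha=-\bar\partial w=-\tfrac i2\,dw\circ(J-J_0)$$
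is well defined on $\Omega$, $\bar\partial$-closed and uniformly flat. Hence $\int_\Omega|s|^5|\alpha|^2\rho^n\,dV<\infty$ for all $n$. Put
$$W=\rho\prod_{n\ge1}\Big(1+\frac{\rho}{R_n}\Big).$$
We choose the $R_n\ge2^n$ one after the other, so large that inserting the $n$th factor increases the integral of $|s|^5|\alpha|^2$ against the partial product by at most $2^{-n}$. Then $W$ is smooth and $\int_\Omega|s|^5|\alpha|^2W\,dV<\infty$. Each $-\log(1+\rho/R_n)$ is plurisubharmonic, and $-\ddb\log\rho\ge-\rho^{-1}\ddb\rho$. By \eqref{eq:curv}, Theorem \ref{thm:H} applies with $\gamma=|s|^{-5}$. It gives a smooth $h:\Omega\to\C^2$ with $\bar\partial h=\alpha$. Since $W$ dominates every power of $\rho$,
\begin{equation}\label{eq:L2}
\int_\Omega|h|^2\rho^n\,dV<\infty\qquad\text{for all }n.
\end{equation}

\emph{Flatness.} Lift $h$ to $\C^2$, and let $B$ be the unit ball about a point $p$ far out in a sector over a compact arc $K\subset I$. The Laplacian $\Delta=\tr_\omega\ddb$ is uniformly elliptic, and its coefficients are bounded with all their derivatives. The interior estimates \cite[\S6.3.1]{Evans} and the Sobolev embedding give
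$$|\nabla^jh(p)|\le M_j\big(\|h\|_{L^2(B)}+\|\Delta h\|_{C^{j+1}(B)}\big),$$
with $M_j$ independent of $p$. Both terms on the right are $O(|s(p)|^{-n})$ for all $n$. For the first, this follows from \eqref{eq:L2}, because $\rho\asymp|s|$ on $B$. For the second, it holds because $\Delta h=\tr_\omega i\partial\alpha$. Thus $\Psi=\id+h\in\cD(I)$. Finally, $\bar\partial(w+h)=0$ means that $\Psi^*J_0=J$.
\end{proof}

\subsection{Joining two arcs}

\begin{lemma}\label{lem:split}
Let $I',I''$ be overlapping open arcs whose union has length $\le\pi$. Every $\Phi\in\cG(I'\cap I'')$ can be written $\Phi'\circ(\Phi'')^{-1}$ with $\Phi'\in\cG(I')$ and $\Phi''\in\cG(I'')$.
\end{lemma}

\begin{proof}
Put $E=(I'\cap I'')^\vee$. A nonzero linear form vanishes in at most one direction of $I'\cup I''$. If it is positive on $I'\cap I''$, it is therefore positive on $I'$ or on $I''$. Hence
\begin{equation}\label{eq:union}
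E=(I')^\vee\cup(I'')^\vee .
\end{equation}

Write $\Phi=\id+f$ with $f=\sum_{m\in E}f_me_m$, by Lemma \ref{lem:laurent}. Given $\sigma\in\R^2$ with direction in $I'\cap I''$, the series $h=\sum_{m\in E}h_me_m$ with
$$\|h\|=\sum|h_m|\,e^{-2\pi m\cdot\sigma}<\infty$$
form a Banach algebra without unit. We use the same norm for series with coefficients in $\C^2$. On the closed unit ball of that space, consider
$$\cN(h)=\sum_{m\in E}f_m\,e_m\exp(2i\pi\,m\cdot h).$$
Both the norm of $\cN(h)$ and the Lipschitz constant of $\cN$ are at most
$$\sum_{m\in E}2\pi|m|\,|f_m|\,e^{2\pi|m|-2\pi m\cdot\sigma}.$$
By \eqref{eq:cone}, this sum tends to $0$ as $\sigma\to\infty$ along a ray. Fix $\sigma$ for which it is $<1$. Evaluation at a point with $\arg(s-\sigma)\in I'\cap I''$ is a continuous algebra homomorphism, so $\cN(h)=f\circ(\id+h)$ as germs along $I'\cap I''$.

Let $\pr$ be the projection that keeps the monomials with $m\in(I'')^\vee$. It has norm $\le1$, so $-\pr\circ\,\cN$ is a contraction of the unit ball. Let $h''$ be its fixed point, and put
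$$h'=h''+\cN(h'')=(1-\pr)\,\cN(h'').$$
The exponents of $h''$ lie in $(I'')^\vee$, and by \eqref{eq:union} those of $h'$ lie in $(I')^\vee$. Both series have finite norm, so their coefficients grow at most exponentially. By Lemma \ref{lem:laurent}, $\Phi'=\id+h'\in\cG(I')$ and $\Phi''=\id+h''\in\cG(I'')$. The definition of $h'$ says that $\Phi'=\Phi\circ\Phi''$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
Write $I=I'\cup I''$ with two overlapping arcs of length $<\pi$. Proposition \ref{prop:small} gives normalizations $\Psi',\Psi''$ along them. By Lemma \ref{lem:split}, $\Psi'\circ(\Psi'')^{-1}=\Phi'\circ(\Phi'')^{-1}$ with $\Phi'\in\cG(I')$ and $\Phi''\in\cG(I'')$. The normalizations $(\Phi')^{-1}\circ\Psi'$ and $(\Phi'')^{-1}\circ\Psi''$ then agree along $I'\cap I''$, and glue.
\end{proof}

This completes the proof of Theorems \ref{THM:A} and \ref{THM:B}.

\section{Extension to torsion normal bundles}\label{s:torsion}

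Let $(U,C)$ have finite Ueda type and a normal bundle of order $q$. Let $(\tilde U,\tilde C)$ be the \'etale cyclic cover of degree $q$ that trivializes $N_C$, and let $H$ be its group. The Ueda type of $\tilde U$ is finite: otherwise, the product of the $H$-translates of a formal equation of $\tilde C$ would define a formal fibration on $U$. By \cite{LTT}, $\tilde U$ is formally equivalent to a model $\tilde U_0=U_{k,\nu,P}$ over $\tilde C$. Let $\tilde V_0$ and $A$ be attached to this model as in Section \ref{ss:serre}.

By Lemma \ref{lem:formal}, the formal equivalence carries $H$ into $A$. So $U$ is formally equivalent to $U_0=\tilde U_0/H$. As $N_C$ has order exactly $q$, the multiplier $b:H\to\C^*$ is injective. Hence $q$ divides $k$, and $H$ acts on $\bS$ by the multiples of $2k\pi/q$. The quotient $V_0=\tilde V_0/H$ is a neighborhood of a cycle of $4k/q$ lines, on which $A/H$ acts. Cocycles on $V_0$ are defined as before.

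\begin{thm}
Theorem \ref{THM:B} holds for the formal class of $U_0=\tilde U_0/H$, with cocycles indexed by $\Z/(4k/q)$ and with $g\in A/H$ in \eqref{eq:equiv}.
\end{thm}

\begin{proof}
A formal automorphism of $U_0$ acts trivially on $\pi_1(C)$, so it lifts to $\tilde U_0$ and belongs to $A/H$. Lemma \ref{lem:J} follows for $U_0$, with the same proof. Define germs along arcs of $\bS/H$ as $H$-invariant germs along their preimages. An arc of length $\le\pi$ has $q$ disjoint lifts, permuted by $H$, so a germ along it is simply a germ along one lift. Corollary \ref{cor:sym} and Lemma \ref{lem:norm} therefore hold on $\bS/H$, and taking invariants gives $\cD(\bS/H)=\cD$ on $U_0$. The proof in Section \ref{s:class} uses nothing else.
\end{proof}

\end{document}
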